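\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Random Hyperbolic Graphs:\\ Short Proofs for the Degree Sequence and Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random hyperbolic graphs are a standard model for networks that have both heavy-tailed degrees and many triangles. Gugelmann, Panagiotou and Peter [ICALP'12] proved that their degree sequence follows a power law, with exact constants and almost up to the maximum degree, and that their clustering coefficient does not vanish.

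We give a short, self-contained proof of these results. We reparametrize the radius by a weight that is exactly Pareto distributed, so that the geometry reduces to one estimate, valid in the whole disk. A Poisson coupling and a single application of the Efron--Stein inequality then control all degree counts at once. The argument needs no decomposition of the disk, no Poissonization and no limit model. It yields the degree theorem for somewhat larger ranges than the original one, together with the theorems on clustering, average degree and maximum degree.
\end{abstract}

\section{Introduction}

In many large networks the degrees approximately follow a power law~\cite{BA}, and two vertices with a common neighbor are often adjacent~\cite{WS}. Hyperbolic geometry offers one explanation for both observations. The purpose of this paper is to show that this explanation can be made rigorous with very little calculation.

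\paragraph{Hyperbolic random graphs.}
The model of Papadopoulos et al.~\cite{PKBV} and Krioukov et al.~\cite{KPKVB} scatters $n$ points in a hyperbolic disk and joins those that are close. Gugelmann, Panagiotou and Peter~\cite{GPP} determined its degree sequence, its average and maximum degree, and the order of its clustering coefficient. The main obstacle in their proof is that one vertex near the center can affect almost all degrees. They therefore split the disk into an inner and an outer part, estimate the measures of balls restricted to the outer part, and apply a martingale inequality with an exceptional event. They then bound the inner vertices and the crossing edges separately. The expected number of vertices of degree $k$ comes from an asymptotic evaluation of an integral of binomial probabilities.

\paragraph{Later approaches.}
Fountoulakis~\cite{F} and Bringmann, Keusch and Lengler~\cite{BKL} view the model as a geometric version of the Chung--Lu graph, in which edge probabilities are roughly proportional to products of vertex weights. The framework of~\cite{BKL} is much easier to work with, but it ignores constant factors and so does not give the degree counts asymptotically. Local convergence~\cite{HHM} gives the limiting fraction of vertices of degree $k$, but only for fixed $k$. The largest degrees are described in~\cite{BS,G}.

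Fountoulakis, van der Hoorn, M\"uller and Schepers~\cite{FHMS} found the limit of the clustering coefficient. They also determined the number of vertices of degree $k_n$ for any given sequence $k_n$, with a law of large numbers in the optimal range $k_n=o(n^{1/(2\alpha+1)})$, where $2\alpha+1$ is the power-law exponent. Their proof passes through a Poissonized model, localizes the radii of the vertices of degree $k_n$, and estimates moments of the count. We do not recover these finer results.

\paragraph{Our contribution.}
We prove all four theorems of~\cite{GPP} in full, using only three textbook inequalities. The simplification rests on the following observations.
\begin{enumerate}
\item If the weight of a vertex is defined by the quantile of its radius, then its law is exactly Pareto and does not depend on $n$. The edge probability is a multiple of the product of the weights, up to an error that is controlled in the whole disk. The expected degrees follow by taking a moment of the weight.
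\item The effect of one vertex on the degree counts need only be bounded in mean square. This effect is at most of the order of its degree, whose second moment is polynomially smaller than $n$. Central vertices therefore require no separate treatment.
\item The resulting \emph{additive} error is smaller than all the point probabilities in the theorem of~\cite{GPP}. Hence one total variation bound replaces the asymptotic analysis of individual binomial probabilities.
\end{enumerate}

The ingredients have precedents. The closest one for the second step is due to Fountoulakis and Yukich~\cite{FY}. They bound the variance of the number of isolated vertices in the Poissonized model by the Poincar\'e inequality, the Poisson analogue of the Efron--Stein inequality. Inequalities of this type are also applied to degree distributions of graphon models in~\cite{LL}. Weights are taken from~\cite{F,BKL}, and coupling a degree to a mixed Poisson variable is standard for inhomogeneous random graphs~\cite[Chapter~6]{H}. Lemma~\ref{lem:edge} is a variant of~\cite[Lemma~3.1]{GPP}, which we prove from scratch. For large degrees we keep the idea of~\cite{GPP} that the radius essentially determines the degree. Our lower bound on the expected clustering uses nearby vertices of bounded weight, as in~\cite{BKL}.

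\section{Model \& Results}

We use polar coordinates in the hyperbolic plane. The distance $d$ between two points with radii $r,s$ that subtend an angle $\theta\in[0,\pi]$ at the origin satisfies
\begin{equation}\label{eq:cos}
\cosh d=\cosh r\cosh s-\sinh r\sinh s\cos\theta
=\cosh(r-s)+2\sinh r\sinh s\,\sin^2(\theta/2).
\end{equation}

\begin{definition}[Random Hyperbolic Graph $G_{\alpha,C}(n)$]
Fix $\alpha>1/2$ and $C\in\mathbb R$, and put $R=2\log n+C$. Each vertex $v\in\{1,\dots,n\}$ receives a uniform angle and a radius $r_v\in(0,R]$ with distribution function
\[
F(r)=\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1},
\]
all choices being independent. Two distinct vertices are adjacent if their distance is at most $R$.
\end{definition}

Throughout, $\alpha$ and $C$ are fixed and $n$ is large. An event holds \emph{with high probability} if its probability tends to $1$.

Let $c_v$ be the fraction of pairs of neighbors of $v$ that are adjacent, with $c_v=0$ if $\deg(v)<2$. The clustering coefficient is $\bar c=\frac1n\sum_v c_v$.

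\begin{theorem}\label{thm:clustering}
In $G_{\alpha,C}(n)$ we have $\E[\bar c]=\Theta(1)$, and $\bar c=(1+o(1))\E[\bar c]$ with high probability.
\end{theorem}

The main theorem concerns the number $N_k$ of vertices of degree exactly $k$ and the number $N_{\ge k}$ of vertices of degree at least $k$. Put
\begin{equation}\label{eq:pk}
\xi=\frac{2\alpha\,e^{-C/2}}{\pi(\alpha-1/2)},\qquad
p_k=\frac{2\alpha\,\xi^{2\alpha}}{k!}\int_\xi^\infty t^{k-2\alpha-1}e^{-t}\,dt,\qquad
\delta^*=\frac{\min\{1,2\alpha-1\}}{2(2\alpha+1)}.
\end{equation}

\begin{theorem}\label{thm:degrees}
Fix $0<\delta'<\delta^*$. With high probability, $G_{\alpha,C}(n)$ satisfies
\begin{align}
N_k/n&=(1+o(1))\,p_k &&\text{for all } 0\le k\le n^{\delta'},\label{eq:small}\\
N_{\ge k}/n&=(1+o(1))\,(\xi/k)^{2\alpha} &&\text{for all } \log^3 n\le k\le n^{1/(2\alpha)}/\log n,\label{eq:large}
\end{align}
where the $o(1)$ terms are uniform in $k$.
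\end{theorem}

This contains Theorem~2.2 of~\cite{GPP}, which asserts \eqref{eq:small} for $\delta'<\delta$ and \eqref{eq:large} for $n^\delta\le k\le n^{1/(2\alpha)}/\log n$, where
\[
\delta=\min\Bigl\{\frac{2\alpha-1}{4\alpha(2\alpha+1)},\ \frac{2(2\alpha-1)}{5(2\alpha+1)}\Bigr\}.
\]
Indeed, $0<\delta<\delta^*$ because $(2\alpha-1)/(2\alpha)<\min\{1,2\alpha-1\}$. In~\cite{GPP} the integral in \eqref{eq:pk} is written as $\Gamma(k-2\alpha)-\int_0^\xi t^{k-2\alpha-1}e^{-t}\,dt$. The form above is also meaningful for $k\le2\alpha$.

The remaining two theorems follow from the same lemmas.

\begin{theorem}\label{thm:average}
In expectation and with high probability, $G_{\alpha,C}(n)$ has average degree $(1+o(1))\frac{2\alpha^2e^{-C/2}}{\pi(\alpha-1/2)^2}$.
\end{theorem}

\begin{theorem}\label{thm:max}
With high probability, $G_{\alpha,C}(n)$ has maximum degree $n^{1/(2\alpha)+o(1)}$.
\end{theorem}

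\section{Properties of the Model}

Fix any $\eta$ with
\[
0<\eta<\min\{1,2\alpha-1\}.
\]
Implicit constants may depend on $\alpha$, $C$ and $\eta$, but not on $n$, $k$ or the positions of vertices. Define the \emph{weight} of $v$ as $W_v=w(r_v)$, where
\begin{equation}\label{eq:weight}
w(r)=F(r)^{-1/(2\alpha)}=e^{(R-r)/2}\Bigl(\frac{1-e^{-\alpha R}}{1-e^{-\alpha r}}\Bigr)^{1/\alpha}\ \ge\ e^{(R-r)/2}.
\end{equation}
Since $F(r_v)$ is uniform on $(0,1]$, the weights are independent copies of a variable $W$ with
\begin{equation}\label{eq:pareto}
\Pr[W\ge x]=x^{-2\alpha}\quad(x\ge1),\qquad
\E[W]=\frac{\alpha}{\alpha-1/2},\qquad \E[W^{1+\eta}]<\infty.
\end{equation}

Let $\kappa(r,s)$ be the probability that two points with radii $r,s$ and a uniform angle $\theta\in[0,\pi]$ between them are adjacent. By \eqref{eq:cos} their distance increases with $\theta$, so they are adjacent exactly when $\theta\le\pi\kappa(r,s)$. The next lemma is the only geometric estimate that we need.

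\begin{lemma}\label{lem:edge}
For all $r,s\in(0,R]$,
\[
\kappa(r,s)=\frac{2t}{\pi}+O(t^2),\qquad\text{where } t=w(r)\,w(s)\,e^{-R/2}.
\]
\end{lemma}

\begin{proof}
As $0\le\kappa\le1$, the claim is trivial when $t$ is at least a positive constant. So assume that $t$ is sufficiently small, and put $u=e^{(R-r-s)/2}\le t$. Since $r,s\le R$, each of $e^{-r}$, $e^{-s}$, $e^{-R}$ and $e^{|r-s|-R}$ is at most $u^2$. Thus \eqref{eq:weight} gives $t=u(1+O(u^{2\alpha}))=u+O(u^2)$. By \eqref{eq:cos}, the points are adjacent if and only if
\[
\sin^2(\theta/2)\le\frac{\cosh R-\cosh(r-s)}{2\sinh r\sinh s}=u^2\bigl(1+O(u^2)\bigr).
\]
Therefore $\kappa(r,s)=\frac2\pi\arcsin\bigl(u+O(u^3)\bigr)=\frac{2t}\pi+O(t^2)$.
\end{proof}

Given the position of $v$, the other vertices are adjacent to $v$ independently, each with probability $q_v=\int\kappa(r_v,s)\,dF(s)$. Hence $\deg(v)$ has conditional law $\Bin(n-1,q_v)$. We write $\lambda_v=(n-1)q_v$ for its mean.

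\begin{lemma}\label{lem:moments}
For every vertex $v$,
\begin{gather}
\lambda_v=\xi W_v+O\bigl(W_v^{1+\eta}n^{-\eta}\bigr),\label{eq:lambda}\\
\E[q_v^2]=O(n^{-1-\eta}),\qquad
\E[\deg(v)]=\xi\,\E[W]+O(n^{-\eta}),\qquad
\E[\deg(v)^2]=O(n^{1-\eta}).\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
We have $\kappa=2t/\pi+O(t^{1+\eta})$ and $\kappa=O(t)$, by Lemma~\ref{lem:edge} if $t\le1$ and because $\kappa\le1$ otherwise. Average these estimates over $s$. Using \eqref{eq:pareto} and $\frac2\pi e^{-R/2}\,\E[W]=\xi/n$, we obtain
\[
q_v=\xi W_v/n+O\bigl((W_v/n)^{1+\eta}\bigr)\qquad\text{and}\qquad q_v=O(W_v/n).
\]
The first estimate gives \eqref{eq:lambda}, since $W_v/n\le W_v^{1+\eta}n^{-\eta}$. Taking expectations in \eqref{eq:lambda} gives $\E[\deg(v)]$. The second estimate and $q_v\le1$ give $\E[q_v^2]\le\E[q_v^{1+\eta}]=O(n^{-1-\eta})$. Finally,
$\E[\deg(v)^2]\le\E[\deg(v)]+n^2\,\E[q_v^2]=O(n^{1-\eta})$.
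\end{proof}

\section{Proofs of the Main Results}

We use the following standard inequalities.

\medskip\noindent\emph{Efron--Stein inequality} (see~\cite[Theorem~3.1]{BLM}). Let $Z$ be a square-integrable function of independent random variables $X_1,\dots,X_n$. For each $v$, let $Z_v$ be any square-integrable function of the variables other than $X_v$. Then
\begin{equation}\label{eq:ES}
\Var[Z]\le\sum_{v=1}^n\E[(Z-Z_v)^2].
\end{equation}

\noindent\emph{Poisson approximation} (Le Cam~\cite{LC}). With $\dtv(P,Q)=\sup_A|P(A)-Q(A)|$, we have for all $\mu\ge0$
\begin{equation}\label{eq:poisson}
\dtv\bigl(\Bin(m,q),\Po(\mu)\bigr)\le mq^2+|mq-\mu|.
\end{equation}
The case $\mu=mq$ is Le Cam's inequality. The general case follows because $\Po(a+b)$ arises from $\Po(a)$ by adding an independent $\Po(b)$ variable, which is nonzero with probability at most $b$.

\medskip\noindent\emph{Chernoff bound} (see~\cite[Theorem~2.1]{JLR}). A binomial variable $B$ with mean $\mu$ satisfies $\Pr[|B-\mu|\ge x]\le2\exp(-x^2/(2\mu+x))$ for $x>0$. In particular,
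\begin{equation}\label{eq:chernoff}
\Pr\bigl[\,|B-\mu|\ge4\sqrt{\mu\log n}+4\log n\,\bigr]\le2n^{-2}.
\end{equation}

One lemma gives concentration for the clustering coefficient, the degree counts and the average degree. Here $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:conc}
Let $f$ assign a vector in $\mathbb R^m$ to every graph with at most $n$ vertices, and suppose that
\[
\|f(H)-f(H-v)\|\le2(\deg_H(v)+1)
\]
for every such graph $H$ and every vertex $v$ of $H$. Then $G=G_{\alpha,C}(n)$ satisfies, uniformly in $m$ and $f$,
\[
\E\bigl\|f(G)-\E[f(G)]\bigr\|=O(n^{1-\eta/2}).
\]
\end{lemma}

\begin{proof}
Let $X_v$ be the position of $v$. The graph $G-v$ does not depend on $X_v$. Apply \eqref{eq:ES} to each coordinate of $f(G)$ and sum over the coordinates. By \eqref{eq:moments},
\[
\E\bigl\|f(G)-\E[f(G)]\bigr\|^2\le\sum_v\E\|f(G)-f(G-v)\|^2
\le4\sum_v\E[(\deg(v)+1)^2]=O(n^{2-\eta}).
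\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Clustering Coefficient}

For the expectation, it is enough to show that with probability bounded away from zero a given vertex has bounded degree and lies in a triangle.

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Call a vertex \emph{light} if its weight is at most $2$. For two light vertices we have $e^{-R/2}\le t\le4e^{-R/2}$ in Lemma~\ref{lem:edge}, so $\pi\kappa\ge e^{-R/2}$ for large $n$. Hence they are adjacent whenever the angle between them is at most $e^{-R/2}$.

Let $A$ be the event that $v$ is light and that at least two other light vertices lie within angle $\frac12e^{-R/2}$ of $v$. On $A$, the vertex $v$ lies in a triangle. Given the position of $v$, the number of other light vertices within this angle has law $\Bin\bigl(n-1,(1-2^{-2\alpha})e^{-R/2}/(2\pi)\bigr)$, which tends to a Poisson law with positive mean. So $\Pr[A]\ge a$ for a constant $a>0$. By \eqref{eq:moments} and Markov's inequality, there is a constant $K\ge2$ with $\Pr[\deg(v)>K]\le a/2$. With probability at least $a/2$ we therefore have $c_v\ge2/K^2$, and thus
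\[
a/K^2\le\E[c_v]=\E[\bar c]\le1.
\]

Deleting $v$ affects only those terms of $\sum_uc_u$ that belong to $v$ or to its neighbors, and all terms lie in $[0,1]$. Lemma~\ref{lem:conc} gives $\E|\bar c-\E[\bar c]|=O(n^{-\eta/2})$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Vertices of Small Degree}

We bound the additive error for all $k$ at once, and then divide by $p_k$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:degrees}]
By \eqref{eq:pareto}, the variable $\xi W$ has density $2\alpha\xi^{2\alpha}t^{-2\alpha-1}$ on $[\xi,\infty)$. Hence
\[
p_k=\E\bigl[e^{-\xi W}(\xi W)^k/k!\bigr].
\]
Condition on the position of $v$, apply \eqref{eq:poisson} with $\mu=\xi W_v$, and take expectations. By Lemma~\ref{lem:moments}, for every $k\ge0$,
\begin{equation}\label{eq:bias}
\bigl|\E[N_k]/n-p_k\bigr|=\bigl|\Pr[\deg(v)=k]-p_k\bigr|
\le n\,\E[q_v^2]+\E|\lambda_v-\xi W_v|=O(n^{-\eta}).
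\end{equation}

The vector $(N_0,\dots,N_{n-1})$ is a sum of standard basis vectors, one for each vertex. Deleting $v$ removes one summand and changes $\deg(v)$ others, so it moves the sum by at most $1+2\deg(v)$. Thus Lemma~\ref{lem:conc} applies. Since each coordinate is bounded by the Euclidean norm, and $N_k=0$ for $k\ge n$, the lemma and \eqref{eq:bias} give
\begin{equation}\label{eq:additive}
\E\Bigl[\sup_{k\ge0}\,\bigl|N_k/n-p_k\bigr|\Bigr]=O(n^{-\eta/2}).
\end{equation}

For $k\ge2\alpha+1$, the integral in \eqref{eq:pk} differs from $\Gamma(k-2\alpha)$ by at most $\xi^{k-2\alpha}$. Stirling's formula therefore shows that $p_k\sim2\alpha\xi^{2\alpha}k^{-2\alpha-1}$ as $k\to\infty$. As every $p_k$ is positive, $p_k=\Omega((k+1)^{-2\alpha-1})$ for all $k\ge0$. Now \eqref{eq:additive} yields
\[
\E\Bigl[\max_{0\le k\le n^{\delta'}}\Bigl|\frac{N_k}{np_k}-1\Bigr|\Bigr]=O\bigl(n^{(2\alpha+1)\delta'-\eta/2}\bigr).
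\]
Because $\delta'<\delta^*$, we can choose $\eta$ with $2(2\alpha+1)\delta'<\eta<\min\{1,2\alpha-1\}$. The right-hand side then tends to zero, and \eqref{eq:small} follows from Markov's inequality.
\end{proof}

\subsection{Vertices of Large Degree}

A large degree is close to $\xi$ times the weight. This reduces the tail of the degree sequence to a count of independent weights.

\begin{lemma}\label{lem:degweight}
There is a deterministic $\varepsilon=\varepsilon(n)\to0$ such that with high probability
\[
|\deg(v)-\xi W_v|\le\varepsilon\,\xi W_v+\log^2n\qquad\text{for all }v.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pareto}, all weights are at most $n^{1/(2\alpha)}\log n=o(n)$ with probability at least $1-(\log n)^{-2\alpha}$. On this event \eqref{eq:lambda} gives $\lambda_v=(1+o(1))\xi W_v$ uniformly in $v$. Next apply \eqref{eq:chernoff} to $\deg(v)$, given only the position of $v$. By a union bound, with probability at least $1-2/n$ every $v$ satisfies
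\[
|\deg(v)-\lambda_v|\le4\sqrt{\lambda_v\log n}+4\log n
\le\frac{8\lambda_v}{\log n}+\frac{\log^2n}{2}+4\log n.
\]
For large $n$ the claim holds on the intersection of these two events.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:degrees}]
For $x\ge\xi$, let $M(x)$ count the vertices with $\xi W_v\ge x$. By \eqref{eq:pareto} it has law $\Bin(n,(\xi/x)^{2\alpha})$. For integers $k$ in the range of \eqref{eq:large}, put
\[
k^+=\frac{k+\log^2n}{1-\varepsilon},\qquad k^-=\frac{k-\log^2n}{1+\varepsilon}.
\]
On the event of Lemma~\ref{lem:degweight} we have, for all these $k$,
\[
M(k^+)\le N_{\ge k}\le M(k^-).
\]
Since $k\ge\log^3n$, both $k^+$ and $k^-$ are $(1+o(1))k$, uniformly in $k$. Since $k\le n^{1/(2\alpha)}/\log n$ and $2\alpha>1$, it follows that
\[
\E[M(k^\pm)]=(1+o(1))\,n(\xi/k)^{2\alpha}=\Omega\bigl((\log n)^{2\alpha}\bigr)=\omega(\log n).
\]
There are at most $2n$ variables $M(k^\pm)$. By \eqref{eq:chernoff}, with probability at least $1-4/n$ all of them are within a factor $1+O((\log n)^{1/2-\alpha})$ of their means. This proves \eqref{eq:large}.
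\end{proof}

\subsection{The Average \& Maximum Degree}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
By \eqref{eq:moments} and \eqref{eq:pareto}, the expected average degree tends to
\[
\xi\,\E[W]=\frac{2\alpha^2e^{-C/2}}{\pi(\alpha-1/2)^2}.
\]
Deleting $v$ lowers the sum of the degrees by $2\deg(v)$. By Lemma~\ref{lem:conc} and Markov's inequality, the average degree is within $o(1)$ of its expectation with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By \eqref{eq:pareto}, the largest weight exceeds $n^{1/(2\alpha)}\log n$ with probability at most $(\log n)^{-2\alpha}=o(1)$. It is below $n^{1/(2\alpha)}/\log n$ with probability $(1-(\log n)^{2\alpha}/n)^n=o(1)$. So it equals $n^{1/(2\alpha)+o(1)}$ with high probability, and by Lemma~\ref{lem:degweight} the same holds for the largest degree.
\end{proof}

\end{document}
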